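\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{enumitem}
\usepackage{placeins}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fix}{\,{\circlearrowleft}}
\newcommand{\cyc}{\infty\rightleftarrows 0}

\title[Quadratic maps with a critical $2$-cycle]{A short unconditional classification for quadratic maps with a critical $2$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canci and Vishkautsan showed that quadratic maps over $\QQ$ with a rational critical point of period $2$ have exactly $13$ possible graphs of rational preperiodic points, provided that they have no long rational cycles. We give a short proof that can be checked by hand and does not need this hypothesis. It rests on one relation between three consecutive points of an orbit. Summed around a cycle, the relation shows that every real periodic point outside the critical cycle is fixed.
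\end{abstract}

\maketitle

\section{Introduction}

By a \emph{quadratic map} we mean an endomorphism $\phi$ of $\PP^1$ of degree $2$. A point is \emph{preperiodic} if its forward orbit under $\phi$ is finite, and \emph{periodic} of \emph{period} $n$ if it first returns to itself after $n$ steps. When $\phi$ is defined over $\QQ$, its rational preperiodic points and the arrows $P\to\phi(P)$ form the \emph{preperiodicity graph} $G_\phi$. This graph is finite by Northcott~\cite{No}, and a conjecture of Morton and Silverman~\cite{MS} predicts that its size is bounded independently of $\phi$.

For quadratic polynomials, Poonen~\cite{Po} found all the possible graphs, subject to the conjecture of Flynn, Poonen and Schaefer~\cite{FPS} that rational cycles have length at most $3$. Canci and Vishkautsan~\cite{CV} took up the next case, in which a rational critical point has period $2$. They conjectured that such a map has no rational cycle of length at least $3$, and proved the following theorem under that assumption~\cite[Conjecture~1 and Theorem~1]{CV}. We prove it without the assumption.

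\begin{thm}\label{thm:main}
The preperiodicity graphs of quadratic maps over $\QQ$ with a rational critical point of period $2$ are, up to isomorphism, exactly the $13$ graphs in Tables~\ref{table:pcf} and~\ref{table:nonpcf}. In particular, such a map has at most $9$ rational preperiodic points.
\end{thm}

Cycles of lengths $3$ to $6$ were excluded in~\cite[Theorem~2]{CV}, the last by applying Chabauty's method to a quotient of a curve of genus $15$. In fact the whole conjecture holds over the real numbers.

\begin{thm}\label{thm:real}
If a quadratic map over $\RR$ has a real critical point of period $2$, then every real periodic point outside the cycle of that critical point is fixed.
\end{thm}

The argument of~\cite{CV} separates the \emph{post-critically finite} (PCF) maps, whose critical points are both preperiodic, from the others. For the former it quotes the census of Lukas, Manes and Yap~\cite{LMY}. For the latter it generates the candidate graphs recursively and shows that five of them, N2E1--N2E5, are \emph{inadmissible}, that is, never contained in $G_\phi$. This step uses birational models of singular plane curves computed in {\sc Magma}. Hutz's algorithm~\cite{Hu} then certifies the examples.

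We work instead with the map $c/(z(1-z))$. Three consecutive points $x,y,z$ of an orbit satisfy
\[
x(1-x)=z(1-y),
\]
a relation in which $c$ does not appear. Its sum around a cycle is a vanishing sum of squares, which gives Theorem~\ref{thm:real}. The same relation reduces each of the five configurations, in a few lines, to an inequality or a Weierstrass equation. PCF maps need no separate treatment, and the examples are certified by inspection. The only arithmetic input is the list of rational points on three elliptic curves, which~\cite{CV} also uses and quotes from Cremona's tables. The appendix derives this list by textbook descents, so that no step depends on a computer.

The $13$ graphs and their names, the five configurations, and the appearance of the three curves are all due to~\cite{CV}. The conic $X^2+Y^2+Z^2=0$ occurs three times in the computations there, and this suggested looking for an obstruction over $\RR$. Our normal form is a rescaling of the family $a/(z^2+2z)$ familiar in complex dynamics~\cite{AY}, and inversion turns it into one of the forms in~\cite{CV}. For the dynamics of real quadratic maps in general, see Milnor~\cite[\S10]{Mi} and Filom~\cite{Fi}. Conditional classifications for critical points of periods $3$ and $4$ were later given by Vishkautsan~\cite{Vi} and by Dunaisky and Krumm~\cite{DK}. Both papers quote Theorem~\ref{thm:main} in its conditional form, and we know of no earlier proof of it other than that of~\cite{CV}.

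\section{Background}

We need the elliptic curves 11a3, 15a8 and 19a3. Completing the square in $Y$ puts each of them in the form $V^2=F_N(X)$:
\begin{align*}
E_{11}&: Y^2+Y=X^3-X^2, & F_{11}&=4X^3-4X^2+1,\\
E_{15}&: Y^2+XY+Y=X^3+X^2, & F_{15}&=(X+1)(4X^2+X+1),\\
E_{19}&: Y^2+Y=X^3+X^2+X, & F_{19}&=4X^3+4X^2+4X+1.
\end{align*}
It is well known that they have $5$, $4$ and $3$ rational points respectively (see~\cite[Table~1]{Cr}, or the appendix). We use this fact in the following form.

\begin{lem}\label{lem:curves}
An affine rational point has $X\in\{0,1\}$ on $E_{11}$, has $X\in\{0,-1\}$ on $E_{15}$, and has $X=0$ on $E_{19}$.
\end{lem}

\section{Normal forms}

Let $K$ be $\QQ$ or $\RR$. Conjugation by $\mathrm{PGL}_2(K)$ does not change the dynamics on $\PP^1(K)$, so we are free to choose the coordinate.

\begin{lem}\label{lem:normal}
A quadratic map $\phi$ over $K$ with a $K$-rational critical point of period $2$ is conjugate over $K$, for some $c\in K^*$, to
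\[
f_c(z)=\frac{c}{z(1-z)}\qquad\text{or}\qquad g_c(z)=\frac{c}{z^2}.
\]
\end{lem}

\begin{proof}
Put the critical point at $\infty$ and its image at $0$. Then $\phi$ has a double zero at $\infty$ and a pole at $0$, so $1/\phi$ is a quadratic polynomial vanishing at $0$. Its other root is either $0$ or can be moved to $1$ by scaling.
\end{proof}

\begin{lem}\label{lem:power}
The real preperiodic points of $g_c$ are $0$, $\infty$ and $\pm\sqrt[3]{c}$. The last two both map to $\sqrt[3]{c}$.
\end{lem}

\begin{proof}
Applying $g_c$ replaces $u=z^3/c$ by $u^{-2}$. A real point $z\ne0,\infty$ with finite orbit therefore has $u=\pm1$. The rest follows by substitution.
\end{proof}

From now on $x\to y$ means $f_c(x)=y$. We have $1\to\cyc$, and the preimages of any point are of the form $\{z,1-z\}$. The fixed points are the solutions of $p^2(1-p)=c$, and none of them is $0$, $1$ or $\infty$.

\begin{lem}\label{lem:relation}
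If $x\to y\to z$ and $z\ne0,\infty$, then $x,y\notin\{0,1,\infty\}$ and
\begin{equation}\label{eq:key}
x(1-x)=z(1-y).
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $f_c$ maps $\{0,1,\infty\}$ into $\{0,\infty\}$. Both sides of~\eqref{eq:key} equal $c/y$.
\end{proof}

\section{Inadmissibility results}

Each part of the next proposition is named after the graph of~\cite{CV} that it excludes. The map is allowed to be PCF.

\begin{prop}\label{prop:inadmissible}
For $c\in\QQ^*$, the map $f_c$ acting on $\PP^1(\QQ)$ has the following properties.
\begin{description}
\item[N2E1] If there is a fixed point, then $1$ has no preimage.
\item[N2E2] There is no chain $x\to y\to w\to1$.
\item[N2E3] If $p\ne\frac12$ is fixed, there is no chain $x\to y\to1-p$.
\item[N2E4] If $p$ is fixed and $1-p$ has a preimage $y$, then $p$ is the only fixed point.
\item[N2E5] If $y\to w\to1$, then $w\ge\frac34$.
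\end{description}
\end{prop}

\begin{proof}
In each of the first four parts we turn a counterexample into a rational point that Lemma~\ref{lem:curves} forbids.
\begin{description}[leftmargin=0cm,labelindent=0cm,itemsep=6pt]
\item[N2E1] If $p$ is fixed and $w\to1$, then $w(1-w)=c=p^2(1-p)$. So $(p,-w)$ lies on $E_{11}$, although $p\ne0,1$.

\item[N2E2] By~\eqref{eq:key} we have $w=y^2-y+1$ and $x(1-x)=w(1-y)$. With $X=y-1\ne0$ this reads $x^2-x=X(X^2+X+1)$. So $(X,-x)$ lies on $E_{19}$.

\item[N2E3] Applying~\eqref{eq:key} to $y\to1-p\to p$ gives $y(1-y)=p^2$. Put $t=p/y\ne0$. Then $y=p/t$ and $1-y=pt$, whence
\begin{equation}\label{eq:t}
1/p=t+1/t.
\end{equation}
Since $p\ne\frac12$, we have $t\ne1$ and can write $t=X/(X+1)$ with $X\ne0$. Setting $D=2X^2+2X+1$, we get
\[
p=\frac{X^2+X}{D},\qquad 1-p=\frac{X^2+X+1}{D},\qquad 1-y=\frac{X^2}{D}.
\]
Now $x(1-x)=(1-p)(1-y)$ by~\eqref{eq:key}, so
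\[
D^2(1-2x)^2=D^2-4X^2(X^2+X+1)=F_{19}(X).
\]
This gives a point of $E_{19}$ with $X\ne0$.

\item[N2E4] Equation~\eqref{eq:t} holds here too, since it used only $y\to1-p\to p$. Suppose that $q\ne p$ is fixed. From $p^2(1-p)=q^2(1-q)$ we get $p+q=p^2+pq+q^2>0$. In terms of $r=(p+q)/p\ne0$, this says $1/p=r+1/r-1$. Comparing with~\eqref{eq:t} and putting $X=rt-1$, we obtain
\[
(r-t)X=X+1=rt\ne0.
\]
Hence $X\ne0,-1$. But $Y=tX$ satisfies $Y(Y+X+1)=tX\cdot rX=X^3+X^2$, so $(X,Y)$ lies on $E_{15}$.

\item[N2E5] By~\eqref{eq:key}, $w=(y-\frac12)^2+\frac34$.\qedhere
\end{description}
\end{proof}

Next we exclude the cycles.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemmas~\ref{lem:normal} and~\ref{lem:power} we need only consider $f_c$. Let $(z_i)_{i\in\ZZ/n\ZZ}$ be a real cycle other than $\{0,\infty\}$. By~\eqref{eq:key},
\[
z_i-z_i^2=z_{i+2}-z_{i+1}z_{i+2}.
\]
When we sum over $i$ the linear terms cancel, leaving $\sum z_i^2=\sum z_iz_{i+1}$. Thus
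\[
\sum_i(z_i-z_{i+1})^2=0,
\]
and all the $z_i$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All points in this proof are rational. By Lemma~\ref{lem:power}, the graph of $g_c$ is P2P6 if $c$ is a cube and P2P5 otherwise. For $f_c$, Theorem~\ref{thm:real} shows that the orbit of a preperiodic point other than $0,\infty$ contains either $1$ or a fixed point. We follow preimages using Proposition~\ref{prop:inadmissible}.

\smallskip
\emph{Case 1: there is no fixed point.} If $1$ has no preimage, the graph is R2P1. If it has exactly one, that preimage is $\frac12$, and the graph is P2P2 by N2E5. If it has two, say $w>\frac12>1-w$, then by N2E5 only $w$ can have preimages, and by N2E2 these have none of their own. The graph is R2P3, P2P3 or R2P5 according as $w$ has $0$, $1$ or $2$ preimages.

\smallskip
In the other two cases N2E1 shows that the component of $\infty$ is just $1\to\cyc$.

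\smallskip
\emph{Case 2: for some fixed point $p$, the point $1-p$ has a preimage.} By N2E4 there is no other fixed point. If $p=\frac12$, then $p$ is its own only preimage and the graph is P2P1. Otherwise $1-p$ has one or two preimages, which by N2E3 have none of their own. The graph is then P2P4 or R2P6.

\smallskip
\emph{Case 3: there are fixed points, but none as in Case 2.} Each gives a component $1-p\to p$ with two vertices. There are one, two or three fixed points, so the graph is R2P2, R2P4 or R2P7.

\smallskip
It remains to see that each map in the tables has exactly the graph shown. The arrows are verified by substitution, and whenever one preimage of a point is shown, all its preimages are. By the three cases above, the arrows shown then determine the whole graph, except for four values of $c$.
\begin{itemize}
\item For $c=1$, neither $p^2(1-p)=1$ nor $w(1-w)=1$ has a rational solution.
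\item For $c=-2$, a preimage of $2$ would solve $y(1-y)=-1$, which has discriminant~$5$.
\item For $c=2$, the fixed points solve $(p+1)(p^2-2p+2)=0$, so $p=-1$. A preimage of $2$ would solve $y(1-y)=1$, which has no real solution.
\item For $c=\frac4{27}$, the fixed points solve $(p-\frac23)^2(p+\frac13)=0$, so there are just two.
\end{itemize}
Finally, the numbers of vertices and of fixed points distinguish all the graphs except P2P1 and P2P6, and of these only P2P1 has a component with one vertex. So there are exactly $13$ graphs, and the largest has $9$ vertices.
\end{proof}

\section{Graph tables}

The labels are those of~\cite{CV}. We write $\{a,b\}\to d$ for the two arrows $a\to d$ and $b\to d$, and $p\fix$ for a fixed point.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\caption{The graphs of PCF maps}\label{table:pcf}
\begin{tabular}{|c|c|l|c|}\hline
ID & Map & Preperiodicity graph & Vertices\\ \hline\hline
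P2P1 & $f_{1/8}$ & $1\to\cyc$,\quad $\frac12\fix$ & 4\\ \hline
P2P2 & $f_{1/4}$ & $\frac12\to1\to\cyc$ & 4\\ \hline
P2P3 & $f_{3/16}$ & $\frac12\to\frac34$,\quad $\{\frac14,\frac34\}\to1\to\cyc$ & 6\\ \hline
P2P4 & $f_{3/8}$ & $1\to\cyc$,\quad $\frac12\to\frac32\to-\frac12\fix$ & 6\\ \hline
P2P5 & $g_2$ & $\cyc$ & 2\\ \hline
P2P6 & $g_1$ & $\cyc$,\quad $-1\to1\fix$ & 4\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\caption{The graphs of non-PCF maps}\label{table:nonpcf}
\begin{tabular}{|c|c|l|c|}\hline
ID & Map & Preperiodicity graph & Vertices\\ \hline\hline
R2P1 & $f_{1}$ & $1\to\cyc$ & 3\\ \hline
R2P2 & $f_{2}$ & $1\to\cyc$,\quad $2\to-1\fix$ & 5\\ \hline
R2P3 & $f_{-2}$ & $\{-1,2\}\to1\to\cyc$ & 5\\ \hline
R2P4 & $f_{4/27}$ & $1\to\cyc$,\quad $\frac13\to\frac23\fix$,\quad $\frac43\to-\frac13\fix$ & 7\\ \hline
R2P5 & $f_{-6}$ & $\{-1,2\}\to3$,\quad $\{-2,3\}\to1\to\cyc$ & 7\\ \hline
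R2P6 & $f_{12/125}$ & $1\to\cyc$,\quad $\{\frac15,\frac45\}\to\frac35\to\frac25\fix$ & 7\\ \hline
R2P7 & $f_{36/343}$ & $1\to\cyc$,\ \ $\frac17\to\frac67\fix$,\ \ $\frac47\to\frac37\fix$,\ \ $\frac97\to-\frac27\fix$ & 9\\ \hline
\end{tabular}
\end{table}

\FloatBarrier

\appendix
\section{The three elliptic curves}

This appendix proves Lemma~\ref{lem:curves} for the reader who prefers not to rely on tables. Neither the result nor the method is new. The case of $E_{11}$ goes back to Billing and Mahler~\cite{BM}, and descent in cubic fields is treated systematically by Brumer and Kramer~\cite{BK}.

\subsection*{It suffices to prove rank zero}
The curve $E_N$ has discriminant $-N$, hence good reduction at $2$. Torsion in the kernel of reduction has $2$-power order~\cite[Proposition~VII.3.1]{Si}. A rational point of order $2$ in that kernel would give a non-integral rational root of $F_N$, and there is none. So the torsion of $E_N(\QQ)$ injects into $E_N(\FF_2)$, which has $5$, $4$, $3$ elements for $N=11,15,19$. The point at infinity and the values of $X$ in Lemma~\ref{lem:curves} already give that many rational points. Since $E_N(\QQ)$ is finitely generated by Mordell's theorem, we need only show that its rank is $0$.

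\subsection*{The curve $E_{15}$}
We use descent by $2$-isogeny~\cite[Chapter~III]{ST}. For an elliptic curve $v^2=u(u^2+au+b)$ with $a,b\in\ZZ$, the classes of $1$, $b$ and the nonzero $u$-coordinates of rational points form a subgroup $A$ of $\QQ^*/\QQ^{*2}$, represented by divisors of $b$. If $A'$ is the corresponding group for the coefficients $(-2a,a^2-4b)$, then $\#A\cdot\#A'=2^{\mathrm{rank}+2}$. With $u=4(X+1)$, our two curves are
\[
v^2=u(u^2-7u+16)\qquad\text{and}\qquad v^2=u(u^2+14u-15).
\]

On the first curve, a nonzero $u$ is positive and $u+16/u-7$ is a square. Suppose that $k=\operatorname{ord}_2u$ is odd. If $k\in\{1,3\}$, this square is $3$ modulo $4$, and otherwise it has odd $2$-adic valuation. Both are impossible, so $A$ is trivial.

On the second curve, $u=-s^2\ne0$ would give $(v/s)^2+(s^2-7)^2=64$. Rational points of the unit circle have odd denominators, so $s^2\equiv7\pmod 8$, which is impossible. Thus $A'$ is a proper subgroup of $\langle-1,3,5\rangle$. Hence $\#A'\le4$ and the rank is $0$.

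\subsection*{The curves $E_{11}$ and $E_{19}$}
Here $F_N$ is irreducible. If $\rho$ is a root, an affine rational point lies in $2E_N(\QQ)$ exactly when $X-\rho$ is a square in $L=\QQ(\rho)$~\cite[\S15]{Ca}. We show that this always holds, so that the rank is $0$.

Let $\theta$ be the real root of
\[
h_{11}(T)=T^3+2T^2+2T+2\qquad\text{or}\qquad h_{19}(T)=T^3-2T-2.
\]
Since $T^6F_N(-1/T^2)=-h_N(T)h_N(-T)$, we may take $\rho=-1/\theta^2$ and $L=\QQ(\theta)\subset\RR$. The polynomial $h_N$ is Eisenstein at $2$ and has discriminant $-4N$. So the ring of integers is $\OO=\ZZ[\theta]$, and $2\OO=\theta^3\OO$. The Minkowski bound $\frac{8}{9\pi}\sqrt{4N}$ is less than $3$, so $\OO$ is a principal ideal domain. Also $\OO[\frac12]=\ZZ[\frac12,\rho]$, because $F_N$ has leading coefficient $4$ and discriminant $-16N$.

The positive units form an infinite cyclic group, which contains $|1+\theta|$ because $h_N(-1)=\pm1$. It therefore maps onto $(\OO/\theta^2)^*=\{1,1+\theta\}$. Consequently a positive unit that is $1$ modulo $\theta^2$ is a square.

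Now take an affine rational point, write $X=m/e^2$ in lowest terms, and put
\[
\alpha=m\theta^2+e^2\quad(e\text{ odd}),\qquad
\alpha=m+(e/\theta)^2\quad(e\text{ even}).
\]
Then $\alpha\in\OO$ is $X-\rho$ times a square, and $\alpha\equiv1\pmod{\theta^2}$. The norm of $X-\rho$ is $F_N(X)/4$, so the norm of $\alpha$ is a nonzero square. As the other two embeddings of $L$ are complex, $\alpha>0$.

Let $\mathfrak l$ be a prime dividing $\alpha$, lying over the rational prime $\ell$. Then $\ell\nmid2e$ and $\rho\equiv X\pmod{\mathfrak l}$. Since $\OO[\frac12]=\ZZ[\frac12,\rho]$, this congruence shows that $\mathfrak l$ has degree one and is the only prime over $\ell$ dividing $\alpha$. So $\operatorname{ord}_{\mathfrak l}\alpha$ equals the exponent of $\ell$ in the norm of $\alpha$, which is even. It follows that $\alpha=\varepsilon\beta^2$, with $\varepsilon$ a positive unit and $\beta\in\OO$ prime to $\theta$. Both $\alpha$ and $\beta^2$ are $1$ modulo $\theta^2$, hence so is $\varepsilon$. Therefore $\varepsilon$ is a square, and so is $X-\rho$.\qed

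\end{document}
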